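# The meta-converse as an average angle: a short proof of Erseghe's integral formula and expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erseghe expressed the two error probabilities in the meta-converse for parallel Gaussian channels as steepest-descent integrals and expanded them to all orders in the blocklength. We give a short, self-contained proof. Up to a step function, each probability equals its Chernoff factor times the mean of an angle, divided by $\pi$. The angle is bounded, so the expansion follows by taking expectations in Taylor's formula. The same argument gives the normal approximation and the expansions for the binary symmetric and binary-input Gaussian channels.

## 1. The theorem

Consider $K$ parallel channels with unit noise variance and signal-to-noise ratios $\Omega_1,\dots,\Omega_K>0$. A codeword $\xi$ has $K$ blocks $\xi_k$ of length $n/K$, with $\|\xi_k\|^2=n\Omega_k/K$. The meta-converse [3] compares two laws for the output $Y$. The channel law is $\mathbb P_1=N(\xi,I)$. Under the auxiliary law $\mathbb P_0$, the blocks $Y_k$ are independent with laws $N(0,(1+\Omega_k)I)$.

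Completing the square gives $d\mathbb P_1/d\mathbb P_0\propto e^{-T/2}$, where

$$
T=\sum_{k=1}^K\frac{\Omega_k}{1+\Omega_k}\Big\|Y_k-\frac{1+\Omega_k}{\Omega_k}\,\xi_k\Big\|^2 .
$$

For a threshold $\lambda>0$, the false-alarm and missed-detection probabilities are therefore

$$
P_{\rm FA}=\mathbb P_0(T\le n\lambda),\qquad P_{\rm MD}=\mathbb P_1(T>n\lambda).
$$

Put $X=n\lambda-T$. For a standard normal $Z$ and $\operatorname{Re}z\ge0$, we have $\mathbb E e^{-z(Z-\mu)^2}=(1+2z)^{-1/2}e^{-z\mu^2/(1+2z)}$. Multiplying over the coordinates gives $\mathbb E_0e^{sX}=e^{n\alpha(s)/2}$, and the change of measure gives $\mathbb E_1e^{sX}=e^{n\beta(s)/2}$, where

$$
\alpha(s)=2\lambda s-\frac1K\sum_k\Big(\frac{2s(1+\Omega_k)}{1+2s\Omega_k}+\log(1+2s\Omega_k)\Big),
\qquad
\beta(s)=\alpha(s+\tfrac12)-\alpha(\tfrac12).
$$

We treat both probabilities at once. Let $(\psi,F)$ be either $(\alpha,P_{\rm FA})$ or $(\beta,1-P_{\rm MD})$. Under the corresponding law, $F=\mathbb P(X\ge0)$ and $\mathbb Ee^{sX}=e^{n\psi(s)/2}$. Moreover,

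$$
\psi(s)=2\lambda s+\frac1K\sum_k\Big(\frac{m_k}{s+b_k}-\log(s+b_k)\Big)+\text{real constant},
\qquad \psi(0)=0. \tag{1}
$$

Here $m_k=(1+\Omega_k)/(2\Omega_k^2)$, while $b_k=1/(2\Omega_k)$ for $\alpha$ and $b_k=1/(2\Omega_k)+1/2$ for $\beta$. Only the positivity of these numbers will matter.

Let $b=\min_k b_k$. The function $\psi$ is holomorphic on $D=\mathbb C\setminus(-\infty,-b]$. On $(-b,\infty)$ we have $\psi''>0$, and $\psi'$ increases from $-\infty$ to $2\lambda$. Let $\sigma$ be the zero of $\psi'$ there, and write

$$
\psi(\sigma+t)=\psi(\sigma)+t^2A(t),\qquad A(t)=a_2+a_3t+a_4t^2+\cdots,\qquad a_2>0.
$$

The two values of $\sigma$ are denoted $s_\alpha$ and $s_\beta=s_\alpha-\frac12$. Both give the same $A$. Let $H$ be the unit step function, with $H(0)=\frac12$.

**Theorem.**

**(a) The path.** For each $u>0$ there is exactly one $p(u)$ in the upper half-plane with $\psi(p(u))=\psi(\sigma)-u^2$. With $p(0)=\sigma$ and $p(-u)=\overline{p(u)}$, the function $p$ is real-analytic on $\mathbb R$.

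**(b) The integral.** Let $c=p'/p$, with expansion $\sum_j c_ju^j$ at $0$. For every blocklength $n$,

$$
F=H(-\sigma)+\frac{e^{n\psi(\sigma)/2}}{2\pi i}\int_{-\infty}^{\infty}c(u)\,e^{-nu^2/2}\,du .
$$

**(c) The expansion.** For every $N\ge1$,

$$
F=H(-\sigma)+\frac{e^{n\psi(\sigma)/2}}{\sqrt{2\pi n}}
\Big(\sum_{k<N}\frac{(2k)!}{k!\,(2n)^k}\,\gamma_k+O(n^{-N})\Big),
$$

where

$$
\gamma_k=\frac{c_{2k}}{i}=(-1)^k\,[t^{2k}]\,\frac{A(t)^{-k-1/2}}{\sigma+t}. \tag{2}
$$

The error is uniform for $\lambda$ in compact sets on which $\sigma\ne0$. The statements also hold at $\sigma=0$, with a principal value in (b) and Laurent coefficients in (2).

For $\sigma\neq0$, the cases $k=0,1$ of (2) read $\gamma_0=1/(\sigma\sqrt{a_2})$ and $\gamma_1=\gamma_0\,g(\sigma)$, where

$$
g(s)=\frac{12a_2a_4-15a_3^2}{8a_2^3}-\frac{3a_3}{2a_2^2s}-\frac1{a_2s^2}.
$$

So if $s_\beta<0<s_\alpha$, each of $P=P_{\rm FA}$ and $P=P_{\rm MD}$ satisfies, with its own $\psi$ and $\sigma$,

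$$
\frac1n\ln P=\frac{\psi(\sigma)}2-\frac{\ln(2\pi n a_2\sigma^2)}{2n}
+\frac1n\ln\Big(1+\frac{g(\sigma)}n\Big)+O(n^{-3}). \tag{3}
$$

Parts (b) and (c) and formula (3) form the central result of Erseghe [1]: Theorem 6 in §IV-C, the Procedure in §IV-D and the Corollary in §IV-E. The achievability results and the two-sided bounds in [1] are separate statements and are not treated here.

## 2. Earlier proofs and what is new

**The integral.** For $K=1$ the path is explicit. That case is due to Temme [4] and was applied to coding in [2]. For general $K$, Erseghe [1] passes through noncentral chi-squared laws and a table of transforms, deforms the contour, and corrects by residues. He obtains the coefficients from four nested series computations. The global existence of the path is asserted there, and the remainder is not estimated.

The path can be justified by Kwaśnicki's general theory of Lévy processes with completely monotone jumps [10]. Other exact contours for Gaussian quadratic forms are given in [13].

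**The expansion.** Expansions of this type are classical. Bahadur and Ranga Rao [5] use exponential tilting and Edgeworth expansions. Daniels [6] and Lugannani and Rice [7] use saddle-point integration. A direct rigorous route is Perron's theorem, proved in [8], together with a bound on the rest of the contour. Later saddle-point treatments of the meta-converse include [12]. These asymptotic theorems do not by themselves give (a) or (b).

**What is new.** We derive the integral and the expansion from one identity. Put

$$
\theta(u)=\arg p(u)-\pi H(-\sigma)\qquad(u>0),
$$

and let $\rho$ have the Rayleigh density $re^{-r^2/2}$ on $(0,\infty)$. Then

$$
\boxed{\;F=H(-\sigma)+\frac1\pi\,e^{n\psi(\sigma)/2}\;\mathbb E\,\theta\big(\rho/\sqrt n\big).\;} \tag{4}
$$

When $s_\beta<0<s_\alpha$, consider the triangle with base $[0,\frac12]$ and apex $p(\rho/\sqrt n)$, where $p$ is the path for $\alpha$. Formula (4) says that $P_{\rm FA}$ and $P_{\rm MD}$ are their Chernoff bounds times the mean left and right base angles, divided by $\pi$.

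I have not found (4) in the literature. The resulting proof is simpler than the routes above in three ways.

- The bound $|\theta|\le\pi$ is the only global estimate the expansion needs. No Edgeworth or saddle-point theorem is invoked, and the contour is never truncated.
- One computation covers both probabilities and every sign of $\sigma$, including $\sigma=0$. The step function is the initial value of an argument, so no pole is crossed.
- The global path comes from one monotonicity observation, with no explicit parametrization or general theory.

Several ingredients are borrowed. The monotonicity device in Step 1 is the one Biane uses for free convolution [9]. Kwaśnicki [10] integrates by parts along such a curve to study Wiener–Hopf factors. Formula (2) is an instance of the Lagrange–Perron coefficient formula [8]. For a normal variable, the analogue of (4) is Craig's formula [11]. None of these results is assumed in Section 3.

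## 3. Proof of the theorem

### Step 1. The path

Let $s=x+iy$ with $y>0$. Since $\arg(s+b_k)=y\int_{b_k}^\infty|s+\tau|^{-2}d\tau$, formula (1) gives

$$
\operatorname{Im}\psi(s)=y\,\big(2\lambda-M(x,y)\big),\qquad
M(x,y)=\frac1K\sum_k\Big(\frac{m_k}{|s+b_k|^2}+\int_{b_k}^\infty\frac{d\tau}{|s+\tau|^2}\Big).
$$

Every term decreases in $y$, so $\partial_yM<0$. Also $M\to0$ as $y\to\infty$. As $y\downarrow0$, $M$ tends to $+\infty$ if $x\le-b$ and to $2\lambda-\psi'(x)$ if $x>-b$. This limit exceeds $2\lambda$ exactly when $x<\sigma$.

Hence the points of the upper half-plane where $\psi$ is real form a graph $y=v(x)$, $x<\sigma$. The function $v$ is analytic by the implicit function theorem. On the graph,

$$
\operatorname{Re}\psi'=\partial_y\operatorname{Im}\psi=-y\,\partial_yM>0 .
$$

So the real function $h(x)=\psi(x+iv(x))$ has the nonzero derivative $\psi'\cdot(1+iv')$.

By (1), $h(x)\to-\infty$ as $x\to-\infty$. As $x\uparrow\sigma$ we have $v(x)\to0$, because $M$ is continuous and $M(\sigma,y)<2\lambda$ for each $y>0$. Thus $h$ maps $(-\infty,\sigma)$ bijectively onto $(-\infty,\psi(\sigma))$, with analytic inverse. This proves existence, uniqueness and analyticity of $p(u)$ for $u>0$. It also shows that $\operatorname{Re}p(u)\to-\infty$ as $u\to\infty$.

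Near the origin, the equation

$$
iu=t\sqrt{A(t)} \tag{5}
$$

defines $t$ as a convergent power series in $iu$ with real coefficients. This solution satisfies $\psi(\sigma+t)=\psi(\sigma)-u^2$, and $\operatorname{Im}t>0$ for small $u>0$. By uniqueness and symmetry, $p(u)=\sigma+t$ for all small real $u$. This proves (a) and gives

$$
p(u)=\sigma+iu/\sqrt{a_2}+O(u^2),\qquad \arg p(0+)=\pi H(-\sigma). \tag{6}
$$

### Step 2. The angle formula

By (1), for fixed $n$,

$$
|e^{n\psi(s)/2}|=O(|s|^{-n/2})\qquad(s\in D,\ \operatorname{Re}s\le1,\ |s|\to\infty). \tag{7}
$$

The function $e^x\,\mathbb P(X\ge x)$ is continuous and integrable. Its Fourier transform is $e^{n\psi(s)/2}/s$ at $s=1+iy$, which is integrable by (7). Fourier inversion at $x=0$ and conjugate symmetry give

$$
\pi F=\operatorname{Im}\int_1^{1+i\infty}e^{n\psi(s)/2}\,\frac{ds}s .
$$

In the upper half-plane, the integrand has the primitive

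$$
G(s)=\log s+\int_1^s\frac{e^{n\psi(z)/2}-1}{z}\,dz .
$$

Since $\psi(0)=0$, the last integral is holomorphic on $D$ and real on $(-b,\infty)$. Therefore $\operatorname{Im}G(p(0+))=\pi H(-\sigma)$ by (6).

By (7), $G$ varies by $O(r^{-n/2})$ on the arc $|s|=r$, $\operatorname{Im}s>0$, $\operatorname{Re}s\le1$. Therefore $\operatorname{Im}G(p(\infty))=\operatorname{Im}G(1+i\infty)=\pi F$.

Along $p$, the factor $e^{n\psi/2}$ is real and $\operatorname{Im}(ds/s)=d\theta$. The fundamental theorem of calculus now gives

$$
\pi F-\pi H(-\sigma)=e^{n\psi(\sigma)/2}\int_0^\infty e^{-nu^2/2}\,\theta'(u)\,du. \tag{8}
$$

Because $c(-u)=-\overline{c(u)}$, we have

$$
\theta'(u)=\operatorname{Im}c(u)=\frac{c(u)+c(-u)}{2i}, \tag{9}
$$

so (8) is (b). The integral converges absolutely at infinity, since $c=-2u/(p\,\psi'(p))$ and $\psi'(p)\to2\lambda$.

Finally, $\theta(0+)=0$ and $|\theta|\le\pi$. Integration by parts therefore turns (8) into (4).

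### Step 3. The expansion

By (9), $\theta'(u)=\sum_k\gamma_ku^{2k}$ near $0$, where $\gamma_k=c_{2k}/i$. Hence there is a constant $B_N$ such that

$$
\Big|\theta(u)-\sum_{k<N}\frac{\gamma_k\,u^{2k+1}}{2k+1}\Big|\le B_N\,u^{2N+1}
\qquad\text{for all }u>0 .
$$

For small $u$ this is Taylor's theorem, and for the remaining $u$ it follows from $|\theta|\le\pi$.

Put $u=\rho/\sqrt n$ and take expectations, using

$$
\mathbb E\rho^{2k+1}=(2k+1)\,\frac{(2k)!}{k!\,2^k}\sqrt{\frac\pi2}.
$$

By (4), the result is the expansion in (c). Both $\sigma$ and the solution of (5) depend analytically on $\lambda$, so $B_N$ can be chosen locally bounded where $\sigma\ne0$.

To identify the coefficients, make the substitution (5), under which $c(u)\,du=dt/(\sigma+t)$:

$$
c_{2k}=\frac1{2\pi i}\oint\frac{c(u)\,du}{u^{2k+1}}
=\frac{i^{2k+1}}{2\pi i}\oint\frac{A(t)^{-k-1/2}}{\sigma+t}\,\frac{dt}{t^{2k+1}} .
$$

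This is (2). $\blacksquare$

**Remark.** Let $f(t)=-it\sqrt{A(t)}$. The recursions in [1] compare coefficients in the identities $f^2=-t^2A$, $p(f(t))=\sigma+t$ and $pc=p'$. They therefore compute the same numbers as (2).

## 4. Consequences and the other channels

This section is not needed for the theorem. It recovers the related meta-converse results of [1].

### 4.1 The normal approximation

Let $Q$ be the standard normal tail function, and put

$$
C=\frac1{2K}\sum_k\ln(1+\Omega_k),\qquad
V=\frac1K\sum_k\frac{\Omega_k(2+\Omega_k)}{2(1+\Omega_k)^2}.
$$

**Corollary** ([1, §IV-F]). Fix $\varepsilon\in(0,1)$ and choose $\lambda$ so that $P_{\rm MD}=\varepsilon$. Then the meta-converse bound on the rate, in nats, is

$$
-\frac1n\ln P_{\rm FA}=C-\sqrt{\frac Vn}\,Q^{-1}(\varepsilon)+\frac{\ln n}{2n}+O(1/n).
$$

*Proof.* Take $\psi=\beta$ and $\lambda=1+2w\sqrt{V/n}$, with $w$ bounded. Put $z=\sigma\sqrt{na_2}$. Direct differentiation gives $\beta'(0)=2(\lambda-1)$ and $\beta''(0)=8V$. Hence

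$$
z=-w+O(n^{-1/2}),\qquad n\beta(\sigma)=-n\sigma^2A(-\sigma)=-z^2+O(n^{-1/2}).
$$

Since $|\sigma+iu/\sqrt{a_2}|\ge u/\sqrt{a_2}$, formula (6) gives

$$
\arg p(u)=\arg(\sigma+iu/\sqrt{a_2})+O(u),
$$

uniformly for $\lambda$ near $1$. This holds for all $u>0$, because both arguments are bounded. So $\arg p(\rho/\sqrt n)=\arg(z+i\rho)+O(\rho/\sqrt n)$.

For $z>0$, Craig's formula [11] states that $Q(z)=\frac1\pi\int_0^{\pi/2}e^{-z^2/(2\sin^2\phi)}d\phi$. Substituting $r=z\cot\phi$ and integrating by parts gives

$$
Q(z)=H(-z)+\frac1\pi e^{-z^2/2}\,\mathbb E\big[\arg(z+i\rho)-\pi H(-z)\big].
$$

By symmetry this holds for every real $z$. Comparison with (4) gives $F=Q(z)+O(n^{-1/2})$, that is, $P_{\rm MD}=Q(w)+O(n^{-1/2})$.

Since $P_{\rm MD}$ is monotone in $\lambda$, the condition $P_{\rm MD}=\varepsilon$ forces $w=Q^{-1}(\varepsilon)+O(n^{-1/2})$. Then $s_\alpha\to\frac12$ and

$$
\alpha(s_\alpha)=\alpha(\tfrac12)+\beta(s_\beta)=\lambda-1-2C+O(1/n).
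$$

Now apply (c) to $\alpha$ with $N=1$. $\blacksquare$

### 4.2 The binary symmetric channel

Here $X=d-\operatorname{Bin}(n,q)$, with $d$ an integer and $\lambda=d/n\in(0,1)$. The probability $F=\mathbb P(X\ge0)$ is $P_{\rm FA}$ when $q=\frac12$, and is $1-P_{\rm MD}$ when $q$ is the crossover probability. We have

$$
\psi(s)=2\lambda s+2\log(1-q+qe^{-s}),\qquad e^\sigma=\frac{q(1-\lambda)}{(1-q)\lambda}.
$$

**Proposition 1** ([1, §VII]). If $\sigma\ne0$, then (b) and (c) hold for the path $p=\log z$ given below, with $c=p'/(1-e^{-p})$. In (2), the denominator $\sigma+t$ becomes $1-e^{-\sigma-t}$.

*Proof.* The closed curve

$$
z(\phi)=\frac q{1-q}\,\frac{\sin((1-\lambda)\phi)}{\sin(\lambda\phi)}\,e^{i\phi},\qquad|\phi|\le\pi,
$$

winds once around $0$ and encloses $1$ exactly when $\sigma>0$. Integrating the Laurent polynomial $\mathbb Ez^X=z^d(1-q+q/z)^n$ term by term gives

$$
F=H(-\sigma)+\frac1{2\pi i}\oint\mathbb Ez^X\,\frac{dz}{z-1}.
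$$

On the curve, $1-q+q/z=(1-q)e^{-i\lambda\phi}\sin\phi/\sin((1-\lambda)\phi)$. Hence $\mathbb Ez^X=e^{n(\psi(\sigma)-u^2)/2}$, where

$$
\frac{u^2}2=\ell(\phi)-\lambda\,\ell(\lambda\phi)-(1-\lambda)\,\ell((1-\lambda)\phi),
\qquad \ell(\phi)=\ln\frac{\phi}{\sin\phi}.
$$

By the product formula for the sine, $\ell$ is a series in $\phi^2,\phi^4,\dots$ with positive coefficients. The same is then true of $u^2$. Giving $u$ the sign of $\phi$ makes it an analytic diffeomorphism from $(-\pi,\pi)$ onto $\mathbb R$. This proves (b).

The angle $\theta=\arg(z-1)-\pi H(-\sigma)$ satisfies (9), vanishes at $u=0+$ and is bounded by $\pi$. So (4) holds, and Step 3 applies with $c(u)\,du=dt/(1-e^{-\sigma-t})$. $\blacksquare$

### 4.3 The binary-input Gaussian channel

Here $X$ is a sum of $n$ independent copies of $W=\lambda-\ln(1+e^{-2U})$, with $\lambda>0$. For $F=1-P_{\rm MD}$, the variable $U$ has law $N(\Omega,\Omega)$. For $F=P_{\rm FA}$, its law is the equal mixture of $N(\pm\Omega,\Omega)$.

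The function $L(s)=\mathbb Ee^{sW}$ is entire. Put $\psi=2\log L$ near the real axis. Since $W$ takes both signs, $\psi$ has a unique real minimizer $\sigma$.

**Proposition 2** ([1, §VI]). For fixed $\lambda$ with $\sigma\ne0$, the expansion in (c) holds, with $p$ defined near $0$ by (5).

*Proof.* Since $W$ has a density, $|L(\sigma+iy)|<L(\sigma)$ for $y\ne0$. One integration by parts in $U$ gives $L(\sigma+iy)=O(1/|y|)$. Apply Fourier inversion to $e^{\sigma x}\mathbb P(X\ge x)$ if $\sigma>0$, and to $e^{\sigma x}\mathbb P(X<x)$ if $\sigma<0$. In both cases,

$$
F=H(-\sigma)+\frac1\pi\operatorname{Im}\int_\sigma^{\sigma+i\infty}L(s)^n\,\frac{ds}s .
$$

Fix a small $\delta>0$. Deform the contour so that it follows $p$ to $p(\delta)$, returns horizontally to $\operatorname{Re}s=\sigma$, and then continues upwards.

On the horizontal piece, $s=\sigma+i\delta/\sqrt{a_2}+O(\delta^2)$, so $\operatorname{Re}\psi(s)=\psi(\sigma)-\delta^2+O(\delta^3)$. Hence $|L|\le\kappa L(\sigma)$ on the last two pieces, for some $\kappa<1$. Since $L(s)/s$ is integrable along them, they contribute $O(\kappa^nL(\sigma)^n)$.

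After integration by parts, the first piece gives (4) with $\theta(u)$ replaced by the bounded function $\theta(\min(u,\delta))$. Step 3 applies unchanged. $\blacksquare$

## References

1. T. Erseghe, Coding in the finite-blocklength regime: bounds based on Laplace integrals and their asymptotic approximations, *IEEE Trans. Inf. Theory* 62 (2016); arXiv:1511.04629.
2. T. Erseghe, On the evaluation of the Polyanskiy–Poor–Verdú converse bound for finite block-length coding in AWGN, *IEEE Trans. Inf. Theory* 61 (2015).
3. Y. Polyanskiy, H. V. Poor and S. Verdú, Channel coding rate in the finite blocklength regime, *IEEE Trans. Inf. Theory* 56 (2010), 2307–2359.
4. N. M. Temme, Asymptotic and numerical aspects of the noncentral chi-square distribution, *Comput. Math. Appl.* 25 (1993), 55–63.
5. R. R. Bahadur and R. Ranga Rao, On deviations of the sample mean, *Ann. Math. Statist.* 31 (1960), 1015–1027.
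6. H. E. Daniels, Tail probability approximations, *Int. Statist. Rev.* 55 (1987), 37–48.
7. R. Lugannani and S. Rice, Saddle point approximation for the distribution of the sum of independent random variables, *Adv. Appl. Probab.* 12 (1980), 475–490.
8. C. O'Sullivan, Revisiting the saddle-point method of Perron, arXiv:1702.03777.
9. P. Biane, On the free convolution with a semi-circular distribution, *Indiana Univ. Math. J.* 46 (1997), 705–718.
10. M. Kwaśnicki, Fluctuation theory for Lévy processes with completely monotone jumps, *Electron. J. Probab.* 24 (2019); arXiv:1811.06617.
11. J. W. Craig, A new, simple and exact result for calculating the probability of error for two-dimensional signal constellations, *Proc. IEEE MILCOM* (1991), 571–575.
12. A. Lancho, J. Östman, G. Durisi, T. Koch and G. Vazquez-Vilar, Saddlepoint approximations for short-packet wireless communications, arXiv:1904.10442.
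13. A. Kume, T. Sei and A. T. A. Wood, A branch cut approach to the probability density and distribution functions of a linear combination of central and non-central chi-square random variables, arXiv:2305.07434.
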